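\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tE}{\widetilde{E}}

\begin{document}
\title{\bf A short proof of uniform bounds and exponential decay for entropy solutions to the unipolar semiconductor model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isentropic Euler--Poisson system for semiconductors on an interval with insulating ends. A theorem of Huang, Li, Yu and Yuan states that large bounded data, with vacuum allowed, generate an entropy solution which is bounded uniformly in time and tends exponentially to the steady state. We give a short proof. After reflecting the problem to a circle and subtracting from the velocity a normalized primitive of the density, we read off the uniform bound at the maximum point of one scalar function. The argument covers every adiabatic exponent $\gamma>1$ and gives an explicit bound and an explicit decay rate.

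\medskip
\noindent{\bf AMS Classification}: 35L65, 35B40, 35Q35.
\end{abstract}

\section{Introduction}

The electron density $n\ge0$, the current $J$ and the electric field $E$ in a one-dimensional unipolar semiconductor are modeled by
\begin{equation}\label{EP}
\left\{\begin{aligned}
&n_t+J_x=0,\\
&J_t+\Big(\frac{J^2}{n}+p(n)\Big)_x=nE-J,\\
&E_x=n-D(x),
\end{aligned}\right.\qquad 0<x<1,\quad t>0.
\end{equation}
Here $p(n)=\theta^2n^\gamma/\gamma$ with $\gamma>1$ and $\theta=(\gamma-1)/2$. The doping profile $D\in C[0,1]$ satisfies $0<D_*\le D\le D^*$. We prescribe
\begin{equation}\label{data}
(n,J)|_{t=0}=(n_0,J_0),\qquad J|_{x=0}=J|_{x=1}=0,\qquad E|_{x=0}=0,
\end{equation}
so that $E=\int_0^x(n-D)\,d\xi$. Throughout, the device is assumed neutral:
\begin{equation}\label{neutral}
\mu:=\int_0^1n_0\,dx=\int_0^1D\,dx>0.
\end{equation}

For the Euler equations without sources, bounded entropy solutions with vacuum were constructed by compensated compactness in \cite{DiPerna,DCL,LPT,LPS}. Zhang \cite{Zhang} and Marcati and Natalini \cite{MN} applied this theory to \eqref{EP}, with bounds that grow in time. Huang, Pan and Yu \cite{HPY} proved convergence to the steady state assuming a time-independent bound on the density. The theorem of Huang, Li, Yu and Yuan \cite{HLYY} supplies that bound for $1<\gamma\le3$.

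The argument of \cite{HLYY} confines the Riemann invariants to a region $w\le M+x$, $z\ge-M+x$ by a maximum principle for coupled parabolic systems. This region is not preserved by reflection at $x=1$, and the viscous density is given Dirichlet data. Mass is then no longer conserved, so the field is estimated through a boundary cut-off and a bootstrap assumption on the density. Boundary terms in the limit are treated by the theory of divergence-measure fields.

We avoid these steps by shifting the velocity $u=J/n$ by
\begin{equation}\label{A}
A(x,t)=\frac12\int_0^x\Big(\frac{n(\xi,t)}{\mu}-1\Big)d\xi .
\end{equation}
Since $A$ vanishes at both ends, we can work on a circle. There the mass is conserved exactly, the bound on $E$ is immediate, and no boundary terms occur. The shift also trades half of the friction for a term that damps large densities. As a result, the maximum of $n^\theta+|u-A|$ cannot grow once it is large.

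Shifts by primitives of the unknowns have been used before. Lu \cite{Lu} shifts the Riemann invariants by a multiple of the field on the whole line. He obtains time-independent bounds with an additional flux regularization, under sign and monotonicity conditions linking the damping, the doping and the far field. For the Euler equations on an interval, Tsuge \cite{Tsuge} and Lu, Sawada and Tsuge \cite{LST} use primitives involving mass and energy within modified difference schemes. What we add is the choice \eqref{A}, its use with reflection, and the resulting proof of Lemma \ref{upper}. The correction term in our viscous system is adapted from \cite{HLYY,HLY}, where the shift is a given function of $x$. The positivity argument is that of \cite{HLY}. The Lyapunov functional of Section \ref{decay} is that of \cite{HPY,HLYY}, with the constants made explicit.

All expressions such as $J^2/n$ are set to zero at vacuum. A \emph{test function} is a Lipschitz function with compact support in $[0,1]\times[0,\infty)$.

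\begin{definition}\label{def}
A bounded measurable pair $(n,J)$, with $n\ge0$ and $|J|\le Cn$ for some $C$, is an entropy solution of \eqref{EP}--\eqref{data} if, with $E=\int_0^x(n-D)\,d\xi$,
\begin{equation}\label{mass}
\iint(n\psi_t+J\psi_x)\,dx\,dt+\int_0^1n_0\psi(x,0)\,dx=0
\end{equation}
for all test functions $\psi$,
\begin{equation}\label{mom}
\iint\Big(J\psi_t+\Big(\frac{J^2}n+p(n)\Big)\psi_x+(nE-J)\psi\Big)dx\,dt+\int_0^1J_0\psi(x,0)\,dx=0
\end{equation}
for all test functions vanishing at $x=0,1$, and
\begin{equation}\label{ent}
\eta_t+q_x\le\eta_J\,(nE-J)
\end{equation}
in distributions for every weak entropy pair \eqref{pairs} with $\eta$ convex in $(n,J)$.
\end{definition}

In \eqref{mass}, $\psi$ need not vanish at $x=0,1$. Thus the normal trace of the divergence-free field $(J,n)$ is zero there, which is the boundary condition required in \cite{HLYY}.

For a functional $f(t)$ of the solution, we write $f'\le h$ to mean
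\begin{equation}\label{conv}
-\int_0^\infty f\varphi'\,dt\le f(0)\varphi(0)+\int_0^\infty h\varphi\,dt
\end{equation}
for all Lipschitz $\varphi\ge0$ with compact support in $[0,\infty)$. Here $f(0)$ is computed from the initial data. Equalities $f'=h$ are read in the same way. Put $P(n)=p(n)/(\gamma-1)$, and let $\eta_e=J^2/(2n)+P(n)$ be the mechanical energy.

\begin{theorem}[Existence and uniform bound]\label{main}
Let $\gamma>1$, and let $0\le n_0\le M_1$ and $|J_0|\le M_1n_0$ a.e. Set $M=M_1^\theta+2M_1+1$. Then \eqref{EP}--\eqref{data} has a global entropy solution such that
\begin{equation}\label{bound}
0\le n\le M^{1/\theta},\qquad |J|\le Mn,\qquad |E|\le M_1\qquad\text{a.e. in }(0,1)\times(0,\infty),
\end{equation}
and
\begin{equation}\label{energy}
\Big(\int_0^1\eta_e\,dx\Big)'\le\int_0^1\Big(JE-\frac{J^2}n\Big)dx.
\end{equation}
\end{theorem}

\begin{theorem}[Exponential decay]\label{main2}
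Let $(n,J,E)$ be the solution of Theorem \ref{main}, or any entropy solution with the same data satisfying \eqref{bound} and \eqref{energy}, taken weakly continuous in time. Let $(N,\tE)$ be the steady state, defined by \eqref{steady}. Then for all $t\ge0$,
\begin{equation}\label{rate}
\int_0^1\big((n-N)^2+(E-\tE)^2+J^2\big)(x,t)\,dx\le Ce^{-\kappa t},\qquad \kappa=\frac{D_*}{3(1+D^*)},
\end{equation}
where $C$ depends only on $\gamma,M_1,D_*,D^*$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{HLYY}, and no result of that paper is used. Besides linear parabolic theory, we quote only the two classical compactness lemmas in Section \ref{prelim}, where we also set up the viscous problem. Theorem \ref{main} is proved in Section \ref{visc} and Theorem \ref{main2} in Section \ref{decay}.

\section{Preliminaries and formulation}\label{prelim}

Write $u=J/n$ and $c=n^\theta$. The characteristic speeds are $u\pm\theta c$, and the Riemann invariants are $w=u+c$ and $z=u-c$. Let $\nu$ be the probability measure on $(-1,1)$ proportional to $(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}ds$. As in \cite{LPS,HLYY}, the weak entropy pairs are
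\begin{equation}\label{pairs}
\eta=n\int g(u+sc)\,d\nu(s),\qquad q=n\int(u+\theta sc)\,g(u+sc)\,d\nu(s),\qquad g\in C^2(\R).
\end{equation}
The choices $g(\xi)=1,\ \xi,\ \xi^2/2$ give $\eta=n,\ J,\ \eta_e$.

\begin{lemma}[Murat \cite{Murat}]\label{murat}
On a bounded open set in $\R^2$, let a sequence be bounded in $W^{-1,\infty}$. If it is the sum of a sequence precompact in $H^{-1}$ and a sequence bounded in $L^1$, then it is precompact in $H^{-1}_{\rm loc}$.
\end{lemma}

\begin{lemma}[Compensated compactness \cite{DiPerna,DCL,LPT,LPS}]\label{cc}
Let $\gamma>1$, and let $0\le n^\eps\le C$ and $|J^\eps|\le Cn^\eps$ on $\R\times(0,\infty)$. Suppose that $\eta(n^\eps,J^\eps)_t+q(n^\eps,J^\eps)_x$ is precompact in $H^{-1}_{\rm loc}$ for each pair \eqref{pairs}. Then a subsequence of $(n^\eps,J^\eps)$ converges almost everywhere.
\end{lemma}

Extend $n_0$ and $D$ evenly, and $J_0$ oddly, to $\T=\R/2\mathbb Z$. For $0<\eps<1$ we solve on $\T$ the system
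\begin{equation}\label{V}
\left\{\begin{aligned}
&n_t+J_x=\eps n_{xx},\\
&J_t+\Big(\frac{J^2}n+p(n)\Big)_x=\eps J_{xx}+nE-J-2\eps A_xn_x,
\end{aligned}\right.
\end{equation}
with $E=\int_0^x(n-D)\,d\xi$ and $A$ given by \eqref{A}. The last term is in divergence form:
\[
2A_xn_x=r_x,\qquad r=r(n):=\frac{n^2}{2\mu}-n.
\]
With an even mollifier $j_\eps\ge0$, we take the data
\begin{equation}\label{Vdata}
n_0^\eps=(1-\eps)\,n_0*j_\eps+\eps\mu,\qquad J_0^\eps=(1-\eps)\,J_0*j_\eps .
\end{equation}
Since $\mu\le M_1$, they satisfy $\eps\mu\le n_0^\eps\le M_1$ and $|J_0^\eps|\le M_1n_0^\eps$. They belong to
\[
X=\Big\{(n,J)\in C(\T)^2:\ n\text{ even},\ J\text{ odd},\ \int_0^1n\,dx=\mu\Big\}.
\]
For $(n,J)\in X$ with $n\ge0$, both $E$ and $A$ are odd and periodic. For $x\in[0,1]$, the numbers $\int_0^xn$, $\int_0^xD$ and $\mu x$ all lie in $[0,\mu]$. Hence
\begin{equation}\label{EA}
|E|\le\mu,\qquad |A|\le\tfrac12 .
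\end{equation}

Local solvability is routine. The flux $(J,\,J^2/n+p+\eps r)$ and the source $(0,\,nE-J)$ are Lipschitz in the supremum norm on subsets of $X\cap\{n>0\}$ where $n$, $1/n$ and $J$ are bounded. The heat kernel $\Gamma_t$ of $\partial_t-\eps\partial_x^2$ satisfies
\begin{equation}\label{heat}
\|\Gamma_t\|_{L^1}=1,\qquad\|\partial_x\Gamma_t\|_{L^1}\le(\eps t)^{-1/2}.
\end{equation}
So the Duhamel map, which preserves parity and mass, is a contraction for short times. We obtain a solution with values in $X$ and $n>0$, of class $C^{2,1}$ by parabolic regularity. It continues as long as $n$, $1/n$ and $J$ stay bounded.

\section{Viscosity solutions and a priori estimates}\label{visc}

We omit the superscript $\eps$ on solutions of \eqref{V}--\eqref{Vdata}.

\subsection{Uniform bound}

\begin{lemma}\label{upper}
As long as the solution exists, $n^\theta+|u|\le M$.
\end{lemma}

\begin{proof}
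Let $\mathcal L=\partial_t+(u-2\eps n_x/n)\partial_x-\eps\partial_x^2$. Since $p(n)_x/n=\theta cc_x$, the system \eqref{V} reads
\begin{align}
\mathcal Lc+\theta cu_x&=-\eps\theta(\theta+1)\,c\,n_x^2/n^2,\label{eqc}\\
\mathcal Lu+\theta cc_x&=E-u-2\eps A_xn_x/n.\label{equ}
\end{align}
By parity, $J=n_x=0$ at $x=0$. Integrating the first equation of \eqref{V} from $0$ to $x$ therefore gives $A_t-\eps A_{xx}=-J/(2\mu)$. As $uA_x=J/(2\mu)-u/2$, we get
\begin{equation}\label{eqA}
\mathcal LA=-u/2-2\eps A_xn_x/n.
\end{equation}
Put $v=u-A$. By \eqref{eqc}--\eqref{eqA},
\[
\mathcal Lc+\theta cv_x\le-\theta cA_x,\qquad \mathcal Lv+\theta cc_x=E-\tfrac12A-\tfrac12v .
\]
The tangent line inequality $\rho^{-\theta}\ge1-\theta(\rho-1)$, taken at $\rho=n/\mu$ and multiplied by $c$, says that $2\theta cA_x\ge c-\mu^\theta$. Using also \eqref{EA}, we obtain for both signs
\begin{equation}\label{key}
(\mathcal L\pm\theta c\,\partial_x)(c\pm v)\le\tfrac12\big(R-(c\pm v)\big),\qquad R=\mu^\theta+2\mu+\tfrac12 .
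\end{equation}

Let the solution exist on $[0,T]$, and let $c+|v|$ attain its maximum over $\T\times[0,T]$ at $(x_0,t_0)$. One of the functions $c\pm v$ attains the same maximum at that point. If $t_0>0$, the left side of \eqref{key} for this function is nonnegative there, so the maximum is at most $R$. If $t_0=0$, it is at most $M_1^\theta+M_1+\frac12$. In both cases $c+|v|\le M-\frac12$, and $|u|\le|v|+\frac12$ finishes the proof.
\end{proof}

To exclude vacuum we argue as in \cite{HLY}. The function $\sigma=-\log n$ satisfies
\[
\sigma_t-\eps\sigma_{xx}=u_x-u\sigma_x-\eps\sigma_x^2\le u_x+\frac{M^2}{4\eps}.
\]
Duhamel's formula and \eqref{heat} give
\[
\sigma\le-\log(\eps\mu)+2M\sqrt{t/\eps}+\frac{M^2t}{4\eps}.
\]
Thus $n$, $1/n$ and $J$ are bounded on bounded time intervals. The viscous solution is therefore global, and it satisfies \eqref{bound}.

\subsection{Vanishing viscosity limit}

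\begin{proof}[Proof of Theorem \ref{main}]
We check that the usual compactness argument applies to \eqref{V}. Norms and double integrals are over $\T\times(0,T)$. Constants may depend on $T$ and $g$, but not on $\eps$.

For a pair \eqref{pairs} and $U=(n,J)$, put $Q_\eta=\nabla^2\eta(U_x,U_x)$. Multiplying \eqref{V} by $\nabla\eta$ gives
\begin{equation}\label{balance}
\eta_t+q_x=\eta_J(nE-J)-\eps Q_\eta+\eps(\eta_x-r\eta_J)_x+\eps r(\eta_J)_x .
\end{equation}
Differentiating \eqref{pairs}, we find $\eta_J=\int g'(u+sc)\,d\nu$ and
\[
Q_\eta=n\int g''(u+sc)(u_x+sc_x)^2\,d\nu+\frac{\theta+1}{\theta}\,nc_x^2\int s\,\frac{g'(u+sc)-g'(u)}{c}\,d\nu ,
\]
where $g'(u)$ could be inserted because $\int s\,d\nu=0$. For $\eta=\eta_e$ this equals $Q:=n(u_x^2+c_x^2)$. Lemma \ref{upper} and $|r|\le Cn$ now give
\begin{equation}\label{point}
|Q_\eta|\le CQ,\qquad|r(\eta_J)_x|\le C\sqrt Q,\qquad|\eta_x-r\eta_J|\le C\big(1+|n_x|+\sqrt Q\,\big).
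\end{equation}

Integrating \eqref{balance} with $\eta=\eta_e$ yields $\eps\iint Q\le C+C\eps\iint\sqrt Q$, so $\eps\iint Q\le C$. Multiplying the first equation of \eqref{V} by $n$ then yields
\[
\eps\iint n_x^2\le C-\frac12\iint n^2u_x\le C+C\iint\sqrt Q\le C\eps^{-1/2}.
\]
Hence $\eps\sqrt Q$ and $\eps n_x$ tend to zero in $L^2$. By \eqref{point}, the first two terms on the right of \eqref{balance} are bounded in $L^1$, and the last two tend to zero in $H^{-1}$. The left side is bounded in $W^{-1,\infty}$. Since $T$ is arbitrary, Lemmas \ref{murat} and \ref{cc} give a sequence $\eps\to0$ along which $(n,J)$, and hence $E$, converges a.e. The limit has the same parities and satisfies \eqref{bound}.

The quantities $\eta$, $q$ and $\eta_J(nE-J)$ are bounded by $Cn$, so they converge boundedly a.e., also on the vacuum set of the limit. The data \eqref{Vdata} converge boundedly a.e.\ as well. For convex $\eta$ we have $Q_\eta\ge0$, and \eqref{balance} gives in the limit
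\begin{equation}\label{limit}
\int_0^\infty\!\!\int_\T\big(\eta\psi_t+q\psi_x+\eta_J(nE-J)\psi\big)dx\,dt+\int_\T\eta(n_0,J_0)\psi(x,0)\,dx\ge0 .
\end{equation}
This holds for smooth, and then for Lipschitz, $\psi\ge0$ with compact support in $\T\times[0,\infty)$, and it implies \eqref{ent}. For $\eta=n$ and $\eta=J$ we have $Q_\eta=0$, so \eqref{limit} is an equality for $\psi$ of any sign. Extending a test function evenly gives \eqref{mass}. Extending oddly one that vanishes at $x=0,1$ gives \eqref{mom}. Finally, $\eta=\eta_e$ and $\psi=\varphi(t)$ give \eqref{energy}.
\end{proof}

\section{Large time behavior of entropy solutions}\label{decay}

In this section $\int$ without limits means $\int_0^1dx$. The steady state is the $C^1$ solution with $N>0$ of
\begin{equation}\label{steady}
p(N)_x=N\tE,\qquad \tE_x=N-D,\qquad \tE(0)=\tE(1)=0 .
\end{equation}
The following fact is known \cite{HY}; we include a proof.

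\begin{lemma}
Problem \eqref{steady} has exactly one such solution, and $D_*\le N\le D^*$.
\end{lemma}

\begin{proof}
Put $\Phi=P'(N)$ and $f=(P')^{-1}$. Since $P''(n)=p'(n)/n$, the problem becomes $\tE=\Phi_x$ and
\[
\Phi_{xx}=f(\Phi)-D,\qquad\Phi_x(0)=\Phi_x(1)=0.
\]
At a maximum of $\Phi$, even at an endpoint, $\Phi_{xx}\le0$, and at a minimum $\Phi_{xx}\ge0$. So $D_*\le f(\Phi)\le D^*$, and this uses only that $f$ is increasing. We may therefore redefine $f$ outside $[P'(D_*),P'(D^*)]$, continuously and with slope one, without changing the set of solutions. The solutions are then the critical points in $H^1(0,1)$ of $\int(\frac12\Phi_x^2+F(\Phi)-D\Phi)$, where $F'=f$. This functional is coercive and strictly convex, so it has exactly one critical point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $y=\tE-E$. Taking $\psi=\varphi(t)$ and $\psi=\int_x^1\zeta(\xi,t)\,d\xi$ in \eqref{mass} shows that $\int n=\mu$ and that $E_t=-J$, with initial value $\int_0^x(n_0-D)\,d\xi$. So $y$ is Lipschitz, and
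\begin{equation}\label{y}
y_t=J,\qquad y_x=N-n,\qquad y|_{x=0,1}=0,\qquad \int ny^2=\int Ny^2 .
\end{equation}
The last identity follows from $\int y^2y_x=0$. Define
\[
\Pi=P(n)-P(N)-P'(N)(n-N)=\int_N^n\Big(\frac ns-1\Big)p'(s)\,ds.
\]
Since $|n/s-1|\le|n/N-1|$ for $s$ between $n$ and $N$,
\begin{equation}\label{Pi}
0\le N\Pi\le(n-N)\big(p(n)-p(N)\big).
\end{equation}
We use the three functionals
\[
K=\int\frac{J^2}n,\qquad H=\frac K2+\int\Big(\Pi+\frac{y^2}2\Big),\qquad G=\int\Big(yJ+\frac{y^2}2\Big).
\]

Taking $\psi=\varphi(t)P'(N)$ in \eqref{mass} gives $(\int P'(N)n)'=\int J\tE$. Also $(\frac12\int y^2)'=\int J(\tE-E)$. Together with \eqref{energy}, these give
\begin{equation}\label{H}
H'\le-K .
\end{equation}

Next take $\psi=\varphi(t)y$ in \eqref{mom}, and subtract the identity $\int(p(N)y_x+N\tE y)=0$. By \eqref{y},
\[
G'=\int N\frac{J^2}n-\int(n-N)\big(p(n)-p(N)\big)+\int(nE-N\tE)y .
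\]
Since $nE-N\tE=-ny-\tE y_x$, the last integral equals
\[
-\int ny^2+\frac12\int(N-D)y^2=-\frac12\int(N+D)y^2 .
\]
With \eqref{Pi} we conclude that
\begin{equation}\label{G}
G'\le D^*K-D_*\int(\Pi+y^2)\le2D^*K-D_*H .
\end{equation}

By Young's inequality and \eqref{y}, $|G|\le\frac12K+\frac12\int(N+1)y^2\le(1+D^*)H$. Hence, by \eqref{H} and \eqref{G}, the functional $L=2(1+D^*)H+G$ satisfies
\[
(1+D^*)H\le L\le3(1+D^*)H,\qquad L'\le-D_*H\le-\kappa L .
\]
In \eqref{conv} take $\varphi(s)=e^{\kappa s}\chi(s)$, where $\chi=1$ on $[0,t]$ and $\chi$ decreases linearly to zero on $[t,t+\delta]$. Letting $\delta\to0$ gives $L(t)\le e^{-\kappa t}L(0)$, and so
\[
H(t)\le3e^{-\kappa t}H(0)\qquad\text{for a.e. }t.
\]

It remains to compare $H$ with the integral in \eqref{rate}. By \eqref{bound}, $\int J^2\le M^{1/\theta}K$. By Taylor's formula,
\[
\Pi\ge(n-N)^2\int_0^{1/2}(1-\tau)P''\big(N+\tau(n-N)\big)\,d\tau\ge C^{-1}(n-N)^2,
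\]
because the argument of $P''$ stays in $[D_*/2,\max(D^*,M^{1/\theta})]$. Moreover, $H(0)$ is bounded in terms of $\gamma,M_1,D_*,D^*$. This proves \eqref{rate} for a.e.\ $t$. By \eqref{mass} and \eqref{mom}, $(n,J)$ has a representative that is weakly continuous in time with values in $L^2(0,1)$. Weak lower semicontinuity of the norm extends \eqref{rate} to every $t\ge0$.
\end{proof}

\end{document}
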